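\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\re}{\operatorname{Re}}

\title{Faces and degrees of stubborn forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonnegative form on a real projective variety is stubborn if none of its odd powers is a sum of squares. We disprove two conjectures of Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn. The first says that stubbornness is constant on the relative interior of each face of the cone of nonnegative forms. We give explicit counterexamples among ternary forms and among quartics, and show that a smooth variety satisfies the conjecture in all degrees if and only if it is a curve. The second says that there are no gaps among the degrees of stubborn forms. For every $m\geq 1$ we construct a curve on which these degrees are exactly $2m,6m,10m,\dots$, and smooth curves which follow this pattern up to any given bound.
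\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a nonnegative form $f$ is not a sum of squares. One may still hope that $f^3$, or some higher odd power, is a sum of squares, which would certify the nonnegativity of $f$ equally well. For which $f$ does this hope fail, and in which degrees do such forms occur? We study both questions for forms on real projective varieties.

Stengle \cite{Stengle} found a nonnegative ternary sextic none of whose odd powers is a sum of squares. By a theorem of Scheiderer \cite{Sch12}, this cannot happen for a positive definite form. Blekherman, Kozhasov and Reznick \cite{BKR} showed that it does happen for the forms of Motzkin and Robinson, and that the forms with an odd power which is a sum of squares make up a convex cone. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn \cite{Stubborn} extended the theory to varieties and gave a complete description on smooth curves.

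Let $X\subset \PP^N$ be an irreducible real projective variety of positive dimension. We always assume that $X$ is totally real, that is, $X(\R)$ is Zariski dense. Write $\R[X]$ for the homogeneous coordinate ring and $P_{X,2j}\subset \R[X]_{2j}$ for the cone of forms of degree $2j$ which are nonnegative on $X(\R)$.

\begin{df}
A form $f\in P_{X,2j}$ is stubborn if there is no odd $k\geq1$ such that $f^k$ is a sum of squares in $\R[X]$. We put
$$\St(X):=\{j\geq 1 \ | \ P_{X,2j} \text{ contains a stubborn form}\}.$$
\end{df}

The paper \cite{Stubborn} closes with the following conjectures.
\begin{itemize}
\item \emph{The face conjecture} \cite[Conjecture 7.1]{Stubborn}. In the relative interior of a face of the cone of nonnegative forms on $X$, either all forms are stubborn or none is.
\item \emph{The gap conjecture} \cite[Conjecture 7.2]{Stubborn}. If $X$ admits a stubborn form, then the set $\St(X)$ has no gaps.
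\end{itemize}
The first would extend Scheiderer's theorem from the interior of the cone to all of its faces. It would mean that stubbornness depends only on the size of a form near its real zeros. We show that both conjectures are false.

Section 1 collects the tools, including a criterion for stubbornness on curves. Section 2 is about the face conjecture. We disprove it for ternary forms of degree $18$ and for quartics in eight variables, and then prove that the only smooth varieties which satisfy it in all degrees are curves (Theorem \ref{faces}). In Section 3 we turn to the gap conjecture. If $m\in\St(X)$, then taking odd powers shows that $\St(X)$ contains $\{m,3m,5m,\dots\}$. We find a singular curve for which $\St(X)$ contains nothing else (Theorem \ref{singular}), and show that arbitrarily many gaps, of arbitrarily large length, occur on smooth curves of genus two (Theorem \ref{smooth}).

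\section{Preliminaries}

\begin{df}
A mixed pair of degree $2j$ on $X$ consists of a sum of squares $f\in P_{X,2j}$ and a stubborn form $g\in P_{X,2j}$ such that $cf\leq g\leq Cf$ on $X(\R)$ for some constants $c,C>0$.
\end{df}

\begin{lemma}\label{same face}
The forms of a mixed pair lie in the relative interior of the same face of $P_{X,2j}$.
\end{lemma}

\begin{proof}
The decompositions $Cf=g+(Cf-g)$ and $g=cf+(g-cf)$ show that $f$ and $g$ belong to the same faces. Every point of a convex cone lies in the relative interior of the smallest face containing it.
\end{proof}

Thus a mixed pair is a counterexample to the face conjecture. If one prefers to work with quadrics only, it suffices to replace $X$ by its $j$-th Veronese embedding.

The next observation is classical, see for instance \cite{CDLR}, or \cite[Theorem 3.2]{BK} for a version for $k$-regulous functions.

\begin{lemma}\label{Taylor}
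Let $F=\sum_i h_i^2$ in $\R[[t_1,\dots,t_n]]$ have order at least $2r$. Then each $h_i$ has order at least $r$, and the part of degree $2r$ of $F$ is the sum of the squares of the parts of degree $r$ of the $h_i$.
\end{lemma}

\begin{proof}
Squares of nonzero real forms cannot add up to zero. Hence the order of $F$ is twice the least order of the $h_i$.
\end{proof}

We now consider curves. For a real line bundle $L$, the sign of a section of $L^{2}$ at a real point is the sign of its quotient by the square of a local generator of $L$. The following is a version of Scheiderer's Positivstellensatz \cite{Sch12}. We include a proof, since we need it for singular curves.

\begin{lemma}\label{odd power}
Let $X$ be a curve, $L$ a line bundle of positive degree on $X$, and $F\in H^0(X,L^2)$ a section which is strictly positive on $X(\R)$. Then, for all large odd $k$, the section $F^k$ is a sum of squares of sections of $L^k$.
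\end{lemma}

\begin{proof}
As $L$ is ample, $U=\{F\neq 0\}$ is affine. Hence we can write $F=\sum_i a_ib_i$ with $a_i,b_i\in H^0(U,L)$. The regular function $\tau=\sum_i(a_i^2+b_i^2)/F$ on $U$ satisfies $\tau\geq 2$ on the compact set $U(\R)=X(\R)$. By the Stone--Weierstrass theorem there is $s\in\OO(U)$ so close to $1/\tau$ on $U(\R)$ that, with $r=1-s\tau$, both functions $2s\pm r$ are strictly positive there. We have
$$F=\sum_i\left(\frac{2s+r}{4}(a_i+b_i)^2+\frac{2s-r}{4}(a_i-b_i)^2\right).$$
By Schm\"udgen's theorem \cite{Schmudgen}, on an affine variety with compact real locus every element of the coordinate ring which is strictly positive at all real points is a sum of squares. So $F$ is a sum of squares of elements of $H^0(U,L)$. For large $n$ these elements, multiplied by $F^n$, extend to sections of $L^{2n+1}$ on $X$.
\end{proof}

Suppose that all real points of the curve $X$ are smooth. A nonzero $F\in P_{X,2j}$ then has even order at each of them. Let $2D_F$ be the divisor of its real zeros. For smooth curves the following criterion is due to \cite{Stubborn}.

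\begin{prop}\label{criterion}
Let $X$ be a curve whose real points are all smooth. A nonzero form $F\in P_{X,2j}$ is stubborn if and only if $\OO_X(j)(-D_F)$ has order exactly two in $\Pic(X)$.
\end{prop}

\begin{proof}
Put $L=\OO_X(j)(-D_F)$. Then $F$ is a section of $L^2$ which is strictly positive on $X(\R)$. In particular $\deg L\geq 0$. For large $k$, all sections of $L^k\subset \OO_X(jk)$ belong to $\R[X]_{jk}$. So if $\deg L>0$, then $F$ is not stubborn by Lemma \ref{odd power}.

Let $\deg L=0$. A nonzero section of a line bundle of degree zero on $X$ vanishes nowhere, so $L^2$ is trivial. If $L$ is trivial, then $F$ is the square of a section of $L$, and again $F$ is not stubborn. Conversely, let $F^k=\sum_i h_i^2$ with $k$ odd. By Lemma \ref{Taylor}, each $h_i$ is a section of $L^k\cong L$. One of them is nonzero, so $L$ is trivial.
\end{proof}

An effective divisor is called totally real if it is supported on $X(\R)$.

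\begin{cor}\label{degrees}
Let $X$ be a curve whose real points are all smooth. Assume that $X(\R)$ is connected and that $\R[X]_{2j}=H^0(X,\OO_X(2j))$. Then $j\in \St(X)$ if and only if there is a totally real divisor $D$ such that $\OO_X(j)(-D)$ has order exactly two.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{criterion}. Given $D$, there is a form $F$ of degree $2j$ with divisor $2D$. As a section of the square of $\OO_X(j)(-D)$ it has no zeros, and so it has constant sign on $X(\R)$. One of $\pm F$ is nonnegative, and it is stubborn by Proposition \ref{criterion}.
\end{proof}

\section{Faces of the cone of nonnegative forms}

We first construct mixed pairs on projective spaces and then carry them over to other varieties. In each case the real zeros of $g$ force the summands in a representation of $g^k$ to vanish at certain nonreal points. For odd $k$ they vanish there more than $g^k$ allows.

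\subsection{Ternary forms}

Recall the Robinson form
\begin{multline*}
R=x^6+y^6+z^6+3x^2y^2z^2\\-(x^4y^2+x^2y^4+x^4z^2+x^2z^4+y^4z^2+y^2z^4).
\end{multline*}
It is nonnegative, it is not a sum of squares, and it has exactly ten real zeros in $\PP^2$ (see \cite{Robinson, CLR}). Eight of them, say $p_1,\dots,p_8$, are the points $(a:b:1)$ with $a,b\in\{0,\pm1\}$ not both zero. The other two are $p_9=(1:1:0)$ and $p_{10}=(1:-1:0)$.

Up to permutations and sign changes of the variables, each zero is $(1:1:1)$ or $(1:0:1)$, and
\begin{align*}
R(1+u,1+v,1)&=4u^2-4uv+4v^2+\cdots,\\
R(1+u,v,1)&=8u^2+v^2+\cdots.
\end{align*}
So $R$ has order two and a positive definite quadratic part at each $p_i$. Moreover, $R$ is irreducible in $\R[x,y,z]$. Indeed, a proper factor has finitely many real zeros, so it is semidefinite of degree $2$ or $4$. By Hilbert's theorem it is a sum of squares up to sign, and a factorization would make $R$ a sum of squares.

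Put $\mu_1=\dots=\mu_8=3$ and $\mu_9=\mu_{10}=2$. Counting intersections at the real zeros goes back to Hilbert, and was applied to odd powers in \cite{BKR}. We use it to bound the power of $R$ which divides a summand.

\begin{lemma}\label{Bezout}
Let $k\geq 1$ and let $h$ be a real ternary form of degree $9k$ which has order at least $k\mu_i$ at $p_i$ for all $i$. Then $R^{\lceil k/2\rceil}$ divides $h$.
\end{lemma}

\begin{proof}
Let $h\neq0$ and write $h=R^ah'$ with $h'$ prime to $R$. The form $h'$ has degree $9k-6a$ and order at least $k\mu_i-2a$ at $p_i$. By B\'ezout's theorem,
$$6(9k-6a)\geq 2\sum_{i=1}^{10}(k\mu_i-2a)=56k-40a.$$
This says that $2a\geq k$.
\end{proof}

\begin{thm}\label{ternary}
Let
$$A=(x^3-xz^2)-(y^3-yz^2),\qquad B=(x^3-xz^2)+(y^3-yz^2).$$
The forms
$$f=R^2(A^2+B^2),\qquad g=R^2(A^2+B^2)+RA^2B^2$$
are a mixed pair of degree $18$ on $\PP^2$.
\end{thm}

\begin{proof}
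Both $A$ and $B$ vanish at $p_1,\dots,p_8$. In addition, $A$ vanishes at $p_9$ and $B$ at $p_{10}$. Since the quadratic part of $R$ is definite at each zero, there is a constant $C$ such that $\min(A^2,B^2)\leq CR$ on the unit sphere, hence on $\R^3$. It follows that $A^2B^2\leq CR(A^2+B^2)$, and so
$$f\leq g\leq (1+C)f.$$

Suppose that $g^k=\sum_\nu h_\nu^2$ with $k$ odd. The $h_\nu$ are forms of degree $9k$. As $g$ has order at least $2\mu_i$ at $p_i$, Lemma \ref{Taylor} shows that each $h_\nu$ has order at least $k\mu_i$ there. By Lemma \ref{Bezout}, each $h_\nu$ is divisible by $R^{(k+1)/2}$. Thus $R^{k+1}$ divides $g^k$, and so $R^2$ divides $g$. This is impossible, because the irreducible sextic $R$ divides neither of the cubics $A$ and $B$.
\end{proof}

\subsection{Quartics}

Nonnegative quadratic forms on $\R^n$ are sums of squares. The next example shows that on projective spaces the face conjecture already fails in degree four. Restricting a sum of squares to a cycle of coordinate subspaces is a device known from the Horn form, see \cite{HallNewman} and \cite[Section 3]{BKT}. Here the cycle closes up with a rotation.

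Identify $\R^8$ with $\C^4$, with coordinates $z_1,\dots,z_4$. Define $z_j$ for all integers $j$ by the rule $z_{j+4}=iz_j$, and put $s_j=z_j+z_{j+1}$. Consider the real forms
\begin{align*}
Q&=\sum_{j=1}^4\left(|s_j|^2-|z_j|^2\right),\\
F&=Q^2+|z_1z_3|^2+|z_2z_4|^2,\\
T&=\re\sum_{j=1}^4\left(s_j^4-z_j^4+4z_{j-1}z_jz_{j+1}(s_{j-1}+s_j)\right).
\end{align*}
The summands are periodic in $j$ with period four, so $Q$ and $T$ are invariant under the shift $z_j\mapsto z_{j+1}$. The same is true of $F$, which is a sum of squares of real quadratic forms.

\begin{thm}\label{quartic}
For small $\epsilon>0$, the forms $F$ and $G=F+\epsilon T$ are a mixed pair of degree $4$ on $\PP^7$.
\end{thm}

\begin{proof}
Let $V_j=\{z_{j+2}=z_{j+3}=0\}$ and $w=(z_3,z_4)$. Expanding along $V_1$ we find, on the unit sphere,
\begin{equation}\label{expansion}
\begin{split}
Q&=|s_1|^2+O(|w|),\\
T&=\re\left(s_1^4+4s_1^2(z_0z_1+z_2z_3)\right)+O(|w|^2).
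\end{split}
\end{equation}
Every zero of $F$ on the sphere lies in some $V_j$, and by symmetry we may take $j=1$. Then $z_1=-z_2\neq 0$ at this point. Near it we get first $|w|^2=O(F)$, then $|s_1|^4=O(F)$, and finally $T=O(F)$, because $|z_0|=|z_4|$. By compactness $|T|\leq CF$ everywhere, for some $C$. For $\epsilon<1/C$ we obtain the required inequalities between $F$ and $G$.

Suppose that $G^k=\sum_\nu h_\nu^2$ with $k$ odd. By (\ref{expansion}) and symmetry, on $V_j$ we have $G=\gamma(s_j)$, where
$$\gamma(s)=|s|^4+\epsilon\re s^4.$$
So $h_\nu$ is bounded, hence constant, on each affine plane in $V_j$ on which $s_j$ is constant. Therefore $h_\nu|_{V_j}=H_{\nu,j}(s_j)$, where $H_{\nu,j}$ is a real form of degree $2k$ on $\C=\R^2$. On $V_j\cap V_{j+1}$ we have $s_j=s_{j+1}=z_{j+1}$, so $H_\nu=H_{\nu,j}$ does not depend on $j$. Since $V_5=V_1$ and $s_5=is_1$, we get $H_\nu(is)=H_\nu(s)$.

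Write $H_\nu$ as a polynomial in $s$ and $\bar s$. As $i^{2k}=-1$, its coefficient of $s^{2k}$ is zero. Hence $s^{4k}$ does not occur in $\sum_\nu H_\nu^2$. But this sum equals $\gamma^k$, in which $s^{4k}$ has the coefficient $(\epsilon/2)^k$. This is a contradiction.
\end{proof}

\subsection{Arbitrary varieties}

\begin{prop}\label{transfer}
If $X=\PP^2$ or $\dim X\geq 3$, then $X$ has a mixed pair in every even degree at least $18$. If $X=\PP^7$ or $\dim X\geq 8$, then $X$ has a mixed pair in every even degree at least $4$.
\end{prop}

\begin{proof}
Let $(f,g)$ be a mixed pair on $\PP^{n-1}$ and let $e\geq 0$. If $x_1^{2ek}g^k$ is a sum of squares, then every form which is squared is divisible by $x_1^{ek}$. So $(x_1^{2e}f,x_1^{2e}g)$ is again a mixed pair.

Now let $d=\dim X\geq n$ and choose a smooth real point $p$ of $X$. There are real linear forms $\ell_0,\dots,\ell_d$ with $\ell_0(p)\neq0$ such that the $t_a=\ell_a/\ell_0$, $1\leq a\leq d$, are local parameters at $p$. We claim that
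$$\ell_0^{2e}f(\ell_1,\dots,\ell_n),\qquad \ell_0^{2e}g(\ell_1,\dots,\ell_n)$$
is a mixed pair on $X$. Only the stubbornness of the second form needs proof. If its $k$-th power is a sum of squares in $\R[X]$, then $g(t_1,\dots,t_n)^k$ is a sum of squares in the completed local ring $\R[[t_1,\dots,t_d]]$. This series is homogeneous, so by Lemma \ref{Taylor} it is a sum of squares of forms. Setting $t_a=0$ for $a>n$, we see that $k$ must be even.

It remains to apply this to Theorems \ref{ternary} and \ref{quartic}.
\end{proof}

A surface has too few local parameters for this argument. We shall instead pull back the ternary pair by a finite map with totally real fibres over the points $p_i$. The first lemma is a form of Scheiderer's theorem on totally real divisors \cite[Section 2]{Sch00}, and we follow his argument.

\begin{lemma}\label{real section}
Let $\Gamma\subset\PP^N$ be a smooth irreducible real curve with a real point. For some $j\geq 1$ there is a real form of degree $j$ whose divisor on $\Gamma$ consists of distinct real points.
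\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of $\Gamma$ and $H$ the hyperplane class. The identity component $J$ of $\Pic^0(\Gamma)$ is a compact torus of dimension $\gamma$ and has finite index. Choose disjoint open arcs $I,I'$ on one component of $\Gamma(\R)$, and a point $p\in I$. Arcs are Zariski dense, so the Abel--Jacobi map $(q_1,\dots,q_\gamma)\mapsto\sum_a(q_a-p)\in J$ is a local diffeomorphism at a general tuple of points of either arc. Fix such a tuple of distinct points of $I'$ and let $E$ be their sum.

The classes $\sum_{a=1}^n(r_a-p)$ with $r_a\in I$ form a set with nonempty interior when $n=\gamma$. As $J$ is compact and connected, they fill $J$ for all large $n$. Take $j$ large and divisible by the index of $J$, and put $n=j\deg\Gamma-\gamma$. Then $jH-E-np\in J$, so
$$jH\sim E+r_1+\dots+r_n$$
for some $r_a\in I$. We can make the $r_a$ distinct by a small perturbation, and keep the class unchanged by a small perturbation of $E$. Since $j$ is large, every section of $\OO_\Gamma(j)$ is given by a form.
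\end{proof}

\begin{lemma}\label{finite map}
Let $X$ be a smooth surface. There is a finite morphism $\pi:X\rightarrow\PP^2$, given by three real forms of the same degree, such that each fibre $\pi^{-1}(p_i)$ consists of real points at which $\pi$ is \'etale.
\end{lemma}

\begin{proof}
By Bertini's theorem there is a real linear form $\ell$ which cuts out on $X$, transversally, a smooth irreducible curve $\Gamma$ with a real point. Let $v$ be the form of degree $j$ given by Lemma \ref{real section}. The scheme $X\cap\{v=\ell=0\}$ consists of $j\deg X$ reduced real points. Let $\ell_0$ be a real linear form vanishing at none of them. For small real $\delta$, the scheme $X\cap\{v=\ell-\delta\ell_0=0\}$ again consists of reduced real points at which $\ell_0\neq0$, by the implicit function theorem and B\'ezout's theorem. These schemes are disjoint for different $\delta$. For small $\delta>0$ put
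$$u=\prod_{a=1}^j(\ell-a\delta\ell_0).$$
The forms $u,v,\ell_0^j$ have no common zero on $X$, so $(u:v:\ell_0^j)$ is a finite morphism. Its fibre over $(0:0:1)$ consists of reduced real points. The same is then true over a neighbourhood of this point in $\PP^2(\R)$. Composing with a suitable real projective transformation, we can arrange that this neighbourhood contains $p_1,\dots,p_{10}$.
\end{proof}

We come to the main theorem on faces.

\begin{thm}\label{faces}
Let $X$ be smooth. The face conjecture holds for all the cones $P_{X,2j}$, $j\geq 1$, if and only if $X$ is a curve.
\end{thm}

\begin{proof}
Two forms in the relative interior of the same face are bounded by constant multiples of each other. On a curve they therefore have the same real zeros with the same multiplicities. So the conjecture holds for smooth curves by Proposition \ref{criterion}. If $\dim X\geq 3$, it fails by Proposition \ref{transfer}.

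Let $X$ be a surface, let $\pi$ be as in Lemma \ref{finite map}, and let $f,g$ be the forms of Theorem \ref{ternary}. We show that $(\pi^*f,\pi^*g)$ is a mixed pair. Suppose to the contrary that $\pi^*g^k=\sum_\nu h_\nu^2$ with $k$ odd. Each $h=h_\nu$ is a section of $\pi^*\OO(9k)$. The morphism $\pi$ is finite and flat, say of degree $n$. So $h$ has a characteristic polynomial
$$Z^n+e_1Z^{n-1}+\dots+e_n,$$
where $e_r$ is a real ternary form of degree $9kr$. Up to sign, $e_r$ is the $r$-th elementary symmetric function of the values of $h$ on the fibres of $\pi$.

Near $p_i$ the map $\pi$ has $n$ local inverses, and all of them are real analytic. By Lemma \ref{Taylor}, the composition of $h$ with each of them has order at least $k\mu_i$ at $p_i$. Hence $e_r$ has order at least $kr\mu_i$ at $p_i$, and Lemma \ref{Bezout} shows that $R^{\lceil kr/2\rceil}$ divides $e_r$.

Choose a smooth complex point $q$ of the curve $\{R=0\}$ with $AB\neq0$ at $q$, so close to $p_1$ that $\pi$ is \'etale over $q$. Fix a local inverse of $\pi$ at $q$ and use it to regard all $h_\nu$ as holomorphic germs at $q$. Let $a$ be the order of $h$ along $\{R=0\}$. If $a<k/2$, then in the equation
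$$h^n+e_1h^{n-1}+\dots+e_n=0$$
the first term has smaller order than all the others, which is absurd. So $a\geq k/2$, and as orders are integers, $a\geq(k+1)/2$. Thus $\sum_\nu h_\nu^2$ has order at least $k+1$ along $\{R=0\}$ at $q$. But $g^k$ has order exactly $k$ there.
\end{proof}

\section{Degrees of stubborn forms on curves}

By Corollary \ref{degrees}, gaps in $\St(X)$ arise when few divisor classes contain a totally real divisor. Curves on which such divisors are scarce were studied by Monnier \cite{Monnier} in the singular case, and by Baldi, Kummer and Plaumann \cite{BKP} in the smooth case. We take curves of this kind and twist the embedding by a torsion class.

We use the following theorem of Fujita \cite{Fujita}, which extends a result of Castelnuovo and Mumford. On an integral projective curve of arithmetic genus $\gamma$, a line bundle $H$ of degree at least $2\gamma+1$ is very ample, and the ring $\bigoplus_j H^0(H^j)$ is generated in degree one. In particular, a line bundle of degree $5$ embeds a curve of arithmetic genus two as a quintic $X\subset\PP^3$ with $\R[X]_j=H^0(X,\OO_X(j))$ for all $j$.

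\subsection{Infinitely many gaps}

\begin{thm}\label{singular}
For every $m\geq1$ there is an irreducible totally real rational quintic curve $X\subset\PP^3$, all of whose real points are smooth, such that
$$\St(X)=\{m,3m,5m,\dots\}.$$
\end{thm}

\begin{proof}
Let $X$ be the real curve obtained from $\PP^1$ by identifying $i$ with $2i$, and $-i$ with $-2i$, to two conjugate nodes. It has arithmetic genus two, and $X(\R)=\PP^1(\R)$ is connected and consists of smooth points.

For $n\geq0$ and $\lambda\in\C^*$ let $L(n,\lambda)$ be the real line bundle on $X$ obtained from $\OO_{\PP^1}(n)$ by gluing with the factors $\lambda$ and $\bar\lambda$. Its sections are the real polynomials $P$ of degree at most $n$ with $P(2i)=\lambda P(i)$. We have
$$L(n,\lambda)\otimes L(n',\lambda')=L(n+n',\lambda\lambda'),$$
and $L(0,\lambda)$ is trivial if and only if $\lambda=1$. For a real point $a$ we have $\OO_X(a)\cong L(1,\phi(a))$, where
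$$\phi(a)=\frac{2i-a}{i-a},\qquad \phi(\infty)=1.$$
Since $|\phi(a)|^2=(4+a^2)/(1+a^2)$, we see that $|\phi(a)|<2$ for $a\neq 0$, while $\phi(0)=2$.

Put $\zeta=e^{\pi i/m}$ and embed $X$ by $L(5,2^5\zeta)$. For a totally real divisor $D=a_1+\dots+a_{5j}$ we get
$$\OO_X(j)(-D)\cong L(0,\lambda),\qquad \lambda=\zeta^j\prod_{r=1}^{5j}\frac{2}{\phi(a_r)}.$$
This bundle has order two if and only if $\lambda=-1$. The condition $|\lambda|=1$ forces all $a_r$ to be $0$, and then $\lambda=\zeta^j$. By Corollary \ref{degrees}, $j\in\St(X)$ if and only if $\zeta^j=-1$, that is, if and only if $j$ is an odd multiple of $m$.
\end{proof}

\begin{remark}
For $m=1$ the curve has stubborn forms of degrees $2,6,10,\dots$, and none of degree divisible by four. So the gap conjecture cannot be repaired by restricting it to large degrees.
\end{remark}

\subsection{Gaps on smooth curves}

We need a smooth curve whose real locus has a small image in the Jacobian.

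\begin{lemma}\label{small oval}
For all positive integers $M$ and $n_0$ there is a smooth real curve $Y$ of genus two, with $Y(\R)$ nonempty and connected, which has the following property. If $D,D'$ are totally real divisors of the same degree $n\leq n_0$ and $MD\sim MD'$, then $D\sim D'$.
\end{lemma}

\begin{proof}
For $0<\epsilon\leq 1/2$ let $Y$ be the smooth projective curve given by
$$y^2=\left((x-i)^3-\epsilon^3\right)\left((x+i)^3-\epsilon^3\right).$$
The right-hand side is a real sextic which is positive on $\R$, with three simple roots in each of the upper and lower half-planes. So $Y(\R)$ is the preimage of $\PP^1(\R)$ under $x$. It is a single circle, and it cuts $Y(\C)$ into two tori, each with a disc removed. A basis of the holomorphic differentials is
$$\omega_\pm=\sqrt\epsilon\,\frac{(x\pm i)\,dx}{y}.$$
For real $x$ we have $|y|\geq\frac78(1+x^2)^{3/2}$. Hence
\begin{equation}\label{length}
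\int_{Y(\R)}|\omega_\pm|\leq \frac{16}{7}\sqrt\epsilon\int_\R\frac{dx}{1+x^2}\leq 8\sqrt\epsilon.
\end{equation}

Let $\Lambda\subset\C^2$ be the period lattice of $(\omega_+,\omega_-)$. Substitute $x=i+\epsilon u$. A homology basis of the upper torus is given by lifts of two loops in the disc $|u|\leq2$ which avoid the cube roots of unity and do not depend on $\epsilon$. On these cycles, as $\epsilon\rightarrow0$, the form $\omega_-$ tends to zero, and $\omega_+$ tends to a nonzero constant multiple of $du/\sqrt{u^3-1}$. The two corresponding periods therefore tend to an $\R$-basis of $\C\times\{0\}$. In the same way, the two periods of the lower torus tend to an $\R$-basis of $\{0\}\times\C$. These four periods generate $\Lambda$. So there is $c>0$ such that, for all small $\epsilon$, every nonzero vector of $\Lambda$ has maximum norm at least $c$.

Choose such an $\epsilon$ with $8Mn_0\sqrt\epsilon<c$. Join the points of $D'$ to those of $D$ by $n$ arcs in $Y(\R)$, and let $\alpha\in\C^2$ be the sum of the integrals of $(\omega_+,\omega_-)$ over them. By Abel's theorem $M\alpha\in\Lambda$, and by (\ref{length}) the norm of $M\alpha$ is less than $c$. Hence $\alpha=0$, and Abel's theorem gives $D\sim D'$.
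\end{proof}

\begin{thm}\label{smooth}
For all $m,j_0\geq1$ there is a smooth totally real quintic curve $X\subset\PP^3$ of genus two such that an integer $1\leq j\leq j_0$ belongs to $\St(X)$ if and only if it is an odd multiple of $m$.
\end{thm}

\begin{proof}
Take the curve $Y$ of Lemma \ref{small oval} with $M=2m$ and $n_0=5j_0$, and a point $p\in Y(\R)$. The identity component of $\Pic^0(Y)$ is a two-dimensional torus, so it contains a class $\xi$ of order $2m$. Let $X$ be the image of $Y$ under the embedding given by the class $H=5p+\xi$.

Let $j\leq j_0$ and let $D$ be a totally real divisor such that
$$jH-D=j\xi+(5jp-D)$$
has order two. Then the class $5jp-D$ is killed by $2m$, so it is zero by Lemma \ref{small oval}. Thus $j\xi$ has order two, which means that $j$ is an odd multiple of $m$. Conversely, for such $j$ we can take $D=5jp$. The theorem now follows from Corollary \ref{degrees}.
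\end{proof}

\begin{remark}
Each curve in Theorem \ref{smooth} has only finitely many gaps. Indeed, on a smooth curve with a real point every class of large degree contains a totally real divisor \cite[Section 2]{Sch00}, and we can apply this to the classes $jH-m\xi$. Theorem \ref{smooth} shows that the last gap is not bounded in terms of the degree and the genus of the curve, even when there are stubborn quadrics.
\end{remark}

\end{document}
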